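\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of multisoliton stability]{A short proof of the orbital stability of KdV multisolitons in $H^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip and Vi\c{s}an proved that multisolitons of the Korteweg--de Vries equation are orbitally stable in $H^{-1}(\R)$, uniformly in the positions of the solitons. We give a short direct proof. The solitons are removed by one explicit transformation, a conservation law shows that what remains is small, and the solitons are then put back. Uniformity in the positions comes from the compactness of the cube $[0,1]^N$. The method also gives a linear stability estimate.
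\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries equation
\begin{equation}\label{KdV}\tag{KdV}
\partial_t q=-q'''+6qq'
\end{equation}
began as a model for long waves in a shallow channel, and its traveling waves
\[
q(t,x)=-2\beta^2\sech^2\bigl(\beta(x-x_0-4\beta^2t)\bigr)
\]
have been central to its theory ever since. These waves are robust in two senses. They survive small perturbations, as Benjamin \cite{Ben} and Bona \cite{Bona} proved. They also survive collisions with one another, as Zabusky and Kruskal \cite{ZK} found numerically. The collisions are described exactly by a formula that goes back to Kay and Moses \cite{KM}.

\begin{definition}[Multisolitons]\label{D:Q}
Let $\vec\beta\in(0,\infty)^N$ have distinct entries and let $\vec c\in\R^N$. The multisoliton with these parameters is
\begin{equation}\label{Q}
Q_{\vec\beta,\vec c}(x)=-2\partial_x^2\ln\det\Bigl[\delta_{jk}+\tfrac{1}{\beta_j+\beta_k}\,e^{-\beta_j(x-c_j)-\beta_k(x-c_k)}\Bigr]_{j,k=1}^N .
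\end{equation}
With $\vec\beta$ fixed, we denote the distance to this family by
\[
d(q):=\inf_{\vec c\in\R^N}\|q-Q_{\vec\beta,\vec c}\|_{H^{-1}}.
\]
\end{definition}

The flow preserves the family, moving $c_j$ with speed $4\beta_j^2$. Our purpose is to give a short proof of the following theorem, which combines the two kinds of robustness.

\begin{theorem}[Killip--Vi\c{s}an \cite{KV22}]\label{T:main}
Let $N\geq1$ and let $\beta_1,\ldots,\beta_N>0$ be distinct. Given $\eps>0$, there is $\delta>0$ such that every solution of \eqref{KdV} with $q(0)\in H^{-1}(\R)$ obeys
\[
d(q(0))<\delta\quad\implies\quad\sup_{t\in\R}d(q(t))<\eps .
\]
\end{theorem}

The solutions here are those constructed in \cite{KV19}. The proof in \cite{KV22} is by contradiction and does not say how $\delta$ depends on $\eps$. Ours allows $\delta$ proportional to $\eps^2$, and a brief supplement improves this to the best possible rate.

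\begin{theorem}\label{T:linear}
There are $\delta_0,C>0$, depending only on $\vec\beta$, such that every $H^{-1}$ solution of \eqref{KdV} with $d(q(0))<\delta_0$ satisfies
\[
\sup_{t\in\R}d(q(t))\leq C\,d(q(0)).
\]
\end{theorem}

Before describing the proof, we review earlier work and identify what we borrow from it.

One line of research is variational. Maddocks and Sachs \cite{MS} used the polynomial conservation laws to prove stability of $N$-solitons in $H^N$. Martel, Merle, and Tsai \cite{MMT} reached $H^1$, and Alejo, Mu\~noz, and Vega \cite{AMV} reached $L^2$; in these two works, $\delta$ may depend on $\vec c$. The proof of Theorem~\ref{T:main} in \cite{KV22}, which is the only one known to us, has three main parts. Multisolitons are shown to be the only optimizers of a constrained problem, by way of the Euler--Lagrange equation and inverse scattering. Optimizing sequences are split into bubbles by a profile decomposition in trace ideals. Finally, a sum of distant multisolitons is shown to be close to a single multisoliton. Compactness methods have since been applied to related variational problems by Laurens \cite{Lau} and by Frank, Gontier, and Lewin \cite{FGL}.

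A second line uses transformations between solutions. Merle and Vega \cite{MV} proved $L^2$ stability of one soliton with the Miura map, and Buckmaster and Koch \cite{BK} carried this down to $H^{-1}$. For the cubic Schr\"odinger equation, Mizumachi and Pelinovsky \cite{MP} reduced stability of a soliton to that of zero by a B\"acklund transformation. Koch and Tataru \cite{KT} combined soliton removal and addition maps with trace formulas to prove uniform stability, with a linear rate, for multisolitons of that equation and of mKdV, even when eigenvalues coincide. The plan of our proof is theirs, and \cite{BK,KT} are the works closest to this one. It is remarked in \cite{KV22} that the ideas of \cite{MP,KT} had not been applied to \eqref{KdV}.

We now describe the argument. Write $L_q=-\partial^2+q$, and write $L_q>-\kappa^2$ if the spectrum of this operator lies in $(-\kappa^2,\infty)$. For Schwartz $q$ with this property, let $u$ be a nonzero solution of $L_qu=-\kappa^2u$ that decays at $+\infty$. It has no zeros, and we define
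\begin{equation}\label{E def}
r(\kappa;q):=\kappa+\frac{u'}{u}\qtq{and}E(q):=\int_\R r(\kappa;q)^2\,dx .
\end{equation}
The function $r$ is Gardner's variable \cite{MGK}. The quantity $E$ is conserved and controls the $H^{-1}$ norm. Up to a constant factor, it is the logarithm of the renormalized perturbation determinant used in \cite{Ryb,KVZ,KV22}. Its value on a multisoliton $Q_{\vec b,\vec c}$ is
\begin{equation}\label{E*}
E_*(\vec b):=\sum_{j=1}^N\Bigl[2\kappa\ln\frac{\kappa+b_j}{\kappa-b_j}-4b_j\Bigr].
\end{equation}
Both theorems follow from an estimate in which time plays no role.

\begin{theorem}[Coercivity]\label{T:coercive}
Fix $\vec\beta$ as above and $\kappa>\max_j\beta_j$. Suppose that $q$ is Schwartz, that $L_q>-\kappa^2$, and that $-b_1^2,\ldots,-b_N^2$ are distinct eigenvalues of $L_q$, with $b_j>0$. Then $E(q)\geq E_*(\vec b)$. Moreover,
\begin{equation}\label{coercive}
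d(q)\lesssim\bigl[E(q)-E_*(\vec b)\bigr]^{1/2}+|\vec b-\vec\beta|
\end{equation}
whenever the right-hand side is small enough. The smallness threshold and the implicit constant depend only on $\vec\beta$ and $\kappa$.
\end{theorem}

The operator $L_q$ is allowed to have other eigenvalues. The bound $E\geq E_*$ is the variational inequality of \cite{KV22}; here it comes from an identity. We write
\begin{equation}\label{dress}
q=p-2\partial_x^2\ln\det\Bigl[I+\int_x^\infty f(y)f(y)^T\,dy\Bigr],\qquad f_j''=(p+b_j^2)f_j,
\end{equation}
with a potential $p$ that satisfies $E(p)=E(q)-E_*(\vec b)$. Formula \eqref{dress} is the classical double commutation, or binary Darboux, transformation; see \cite{Deift,GT}. Removing eigenvalues while tracking a nonnegative integral is also the method of Benguria and Loss \cite{BL} for a sharp Lieb--Thirring inequality.

Double commutation suits our problem because it treats all $N$ solitons at once, and because \eqref{dress} is exactly \eqref{Q} when $p=0$. It remains to show that a small $p$ changes \eqref{dress} only slightly, wherever the solitons may be. The observation that keeps this step short is that the logarithmic derivative of the determinant is a fixed rational function of a nearly constant matrix and of the variables
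\[
\theta_j=\frac{f_j^2}{1+f_j^2},
\]
and that this function has no pole on the \emph{closed} cube $[0,1]^N$. Colliding solitons and widely separated clusters are therefore covered by the same estimate. We need no inverse scattering, Euler--Lagrange equation, or profile decomposition, and we never evolve $p$ in time. No result of \cite{KV22} is used.

Section~\ref{S:E} lists the facts that we quote and establishes the properties of $E$. Section~\ref{S:remove} constructs the representation \eqref{dress}, and Section~\ref{S:restore} compares it with \eqref{Q}. Theorems~\ref{T:coercive} and~\ref{T:main} are proved in Section~\ref{S:OS}. Section~\ref{S:linear} contains the supplement needed for Theorem~\ref{T:linear}.

\section{The conserved quantity}\label{S:E}

In this section we show that $E$ is conserved and compare $r(\kappa;q)$ with $q$. Functions are real-valued until Section~\ref{S:linear}, and $\Sch$ denotes the Schwartz class. We say that a function \emph{decays rapidly} at $+\infty$ (or $-\infty$) if it and all its derivatives decay there faster than any power. With the unitary Fourier transform, we set
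\[
\|h\|_{H^{-1}}^2=\int\frac{|\hat h(\xi)|^2}{\xi^2+1}\,d\xi\qtq{and}\|h\|_{H^{-1}_\kappa}^2=\int\frac{|\hat h(\xi)|^2}{\xi^2+4\kappa^2}\,d\xi .
\]
These norms are equivalent, uniformly for $\kappa$ in compact subsets of $(0,\infty)$.

Apart from textbook operator theory, we quote only the next two propositions. The first is the elementary theory of Jost solutions; see \cite{DT}.

\begin{prop}\label{P:Jost}
Let $q\in\Sch$ and $\kappa>0$. The equation $u''=(q+\kappa^2)u$ has a unique solution $u=u(x;\kappa,q)$ for which $e^{\kappa x}u-1$ decays rapidly at $+\infty$. Every solution that is square integrable near $+\infty$ is a multiple of $u$. Moreover, $(e^{\kappa x}u)'\in\Sch$, and
\[
a(\kappa;q):=\lim_{x\to-\infty}e^{\kappa x}u(x;\kappa,q)
\]
vanishes if and only if $-\kappa^2$ is an eigenvalue of $L_q$. The essential spectrum of $L_q$ is $[0,\infty)$.
\end{prop}

Thus $a(\kappa;q)$ is the reciprocal of the transmission coefficient at $i\kappa$, and
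\begin{equation}\label{above}
L_q>-\kappa^2\quad\iff\quad a(\varkappa;q)\neq0\ \text{ for all }\varkappa\geq\kappa .
\end{equation}

\begin{prop}\label{P:KdV}
\leavevmode
\begin{enumerate}
\item[(i)] Schwartz initial data yield global Schwartz solutions of \eqref{KdV}. These conserve $\int q\,dx$ and $a(\kappa;q)$ for every $\kappa>0$.
\item[(ii)] Each $Q=Q_{\vec\beta,\vec c}$ belongs to $\Sch$ and satisfies
\[
a(\kappa;Q)=\prod_j\frac{\kappa-\beta_j}{\kappa+\beta_j},\qquad\int Q\,dx=-4\sum_j\beta_j,\qquad\int Q^2\,dx=\tfrac{16}{3}\sum_j\beta_j^3 .
\]
\item[(iii)] For each $t\in\R$, the map $q(0)\mapsto q(t)$ extends from $\Sch$ to a continuous map on $H^{-1}(\R)$.
\end{enumerate}
\end{prop}

Parts (i) and (ii) are classical; for the conservation laws and the formulas, see \cite{GGKM,KM,ZF}. Part (iii) is from \cite{KV19}. It defines the solutions in Theorem~\ref{T:main}, and we use it only to pass from Schwartz data to general data.

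Let $T=(2\kappa-\partial)^{-1}$, so that $Th(x)=\int_0^\infty e^{-2\kappa y}h(x+y)\,dy$. By Plancherel's theorem and Young's inequality,
\begin{equation}\label{T}
\|Th\|_{L^2}=\|h\|_{H^{-1}_\kappa}\leq\tfrac1{2\sqrt\kappa}\|h\|_{L^1}.
\end{equation}

\begin{lemma}\label{L:E}
Let $q\in\Sch$ with $L_q>-\kappa^2$. Then $u(x;\kappa,q)>0$ for all $x$, and
\begin{gather}
E(q)=\int q\,dx-2\kappa\ln a(\kappa;q),\label{E formula}\\
\|q\|_{H^{-1}_\kappa}\leq E(q)^{1/2}+\tfrac1{2\sqrt\kappa}E(q).\label{E controls}
\end{gather}
In particular, $E$ is conserved by Schwartz solutions, and $E(Q_{\vec\beta,\vec c})=E_*(\vec\beta)$ when $\kappa>\max_j\beta_j$.
\end{lemma}

\begin{proof}
If $u(x_0)=0$, then $u\chi_{[x_0,\infty)}\in H^1$ has Rayleigh quotient $-\kappa^2$, contrary to the hypothesis. So $m=e^{\kappa x}u$ is positive. Its limits $1$ and $a(\kappa;q)$ at $\pm\infty$ are nonzero, so $r=r(\kappa;q)=m'/m$ is Schwartz and $\int r\,dx=-\ln a(\kappa;q)$. The equation for $u$ becomes
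\begin{equation}\label{Riccati}
q=r'-2\kappa r+r^2,\qtq{or equivalently,}r=T(r^2-q).
\end{equation}
Integrating the first form gives \eqref{E formula}. The second form and \eqref{T} give \eqref{E controls}. The last assertions follow from \eqref{above}, \eqref{E formula}, and Proposition~\ref{P:KdV}.
\end{proof}

In the other direction, $q$ controls $r$. A global version of this fact for the Miura map can be found in \cite{BK}; the following simple case is enough here.

\begin{lemma}\label{L:r}
Let $\kappa>0$, and let $q,\tilde q\in\Sch$ have $H^{-1}_\kappa$ norm at most $\frac14\sqrt\kappa$. Then $L_q,L_{\tilde q}>-\kappa^2$ and
\[
\|r(\kappa;q)-r(\kappa;\tilde q)\|_{L^2}\leq2\|q-\tilde q\|_{H^{-1}_\kappa}.
\]
In particular, $\|r(\kappa;q)\|_{L^2}\leq2\|q\|_{H^{-1}_\kappa}$.
\end{lemma}

\begin{proof}
By \eqref{T}, the map $w\mapsto T(w^2-q)$ sends the ball $\|w\|_{L^2}\leq\frac12\sqrt\kappa$ into itself and has Lipschitz constant at most $\frac12$ there. Its fixed point $w$ is therefore a $2$-Lipschitz function of $Tq\in L^2$.

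As $w$ solves \eqref{Riccati}, it is smooth, and $\exp(-\kappa x+\int_0^xw)$ solves $u''=(q+\kappa^2)u$. Since $|\int_0^xw|\leq\|w\|_{L^2}|x|^{1/2}$, this solution decays exponentially at $+\infty$ and grows at $-\infty$. Hence it is a multiple of $u(x;\kappa,q)$, and $-\kappa^2$ is not an eigenvalue. The hypothesis persists when $\kappa$ is increased, so $L_q>-\kappa^2$. Finally, $w=r(\kappa;q)$ by \eqref{E def}.
\end{proof}

\section{Removing the solitons}\label{S:remove}

We next construct the representation \eqref{dress} and compute $E(p)$. The transformation is well known \cite{Deift,GT}, but the verification is short and we give it in full.

\begin{prop}\label{P:remove}
Let $q\in\Sch$ with $L_q>-\kappa^2$, and let $-b_1^2,\ldots,-b_N^2$ be distinct eigenvalues of $L_q$, with $b_j>0$. Then \eqref{dress} holds for some $p\in\Sch$ and some $f=(f_1,\ldots,f_N)^T$, where each $f_j\not\equiv0$ decays exponentially at $+\infty$. Moreover,
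\begin{equation}\label{E drop}
L_p>-\kappa^2\qtq{and}E(p)=E(q)-E_*(\vec b).
\end{equation}
\end{prop}

We write $B=\diag(b_j)$ and $\one=(1,\ldots,1)^T$. The Cauchy matrix
\[
K_{\vec b}:=\Bigl[\frac1{b_j+b_k}\Bigr]_{j,k=1}^N
\]
is positive definite, being the Gram matrix of the functions $e^{-b_jy}$ in $L^2(0,\infty)$.

\begin{lemma}\label{L:Cauchy}
For distinct positive $b_1,\ldots,b_N$,
\[
1+\one^TK_{\vec b}^{-1}(z-B)^{-1}\one=\prod_j\frac{z+b_j}{z-b_j}\qtq{and}\one^TK_{\vec b}^{-1}\one=2\sum_jb_j .
\]
\end{lemma}

\begin{proof}
The left side of the first identity is rational in $z$, equals $1$ at infinity, and has at most simple poles, located at the $b_j$. It vanishes at each $-b_j$, because $(b_j+B)^{-1}\one$ is the $j$th column of $K_{\vec b}$. These properties determine it. Comparing the coefficients of $1/z$ at infinity gives the second identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:remove}]
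Let $\psi=(\psi_1,\ldots,\psi_N)^T$ consist of orthonormal eigenfunctions, so that $\psi''=(q+B^2)\psi$, and let $G(x)=\int_{-\infty}^x\psi\psi^T\,dy$. By Proposition~\ref{P:Jost} applied to $q(-x)$, there is a matrix $D(x)=\diag(\gamma_je^{b_jx})$, with all $\gamma_j\neq0$, such that
\begin{equation}\label{left}
D^{-1}\psi-\one\qtq{and hence}D^{-1}GD^{-1}-K_{\vec b}\quad\text{decay rapidly at $-\infty$.}
\end{equation}
Thus $G$ is positive definite near $-\infty$. Being nondecreasing, it is positive definite everywhere. Also, $G(+\infty)=I$. Define
\[
f=G^{-1}\psi,\qquad s=\psi^Tf=(\ln\det G)',\qquad p=q-2s'.
\]
Then $f$ decays exponentially at $+\infty$ and $(G^{-1})'=-ff^T$. Hence
\[
G(x)^{-1}=I+\int_x^\infty ff^T\,dy,
\]
which proves the first identity in \eqref{dress}. No $f_j$ vanishes identically, since $G\to0$ at $-\infty$ forces $(G^{-1})_{jj}\to\infty$.

To find the equation for $f$, we use the identity $B^2G-GB^2=\psi'\psi^T-\psi(\psi')^T$, whose two sides have the same derivative and vanish at $-\infty$. Differentiating $Gf=\psi$ twice gives
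\begin{align*}
Gf''+(\psi^Tf'+s')\psi+s\psi'&=(q+B^2)Gf\\
&=G(q+B^2)f+s\psi'-(f^T\psi')\psi .
\end{align*}
Since $\psi^Tf'+f^T\psi'=s'$ and $\psi=Gf$, this says $f''=(p+B^2)f$, as required.

The function $s$ decays rapidly at $+\infty$. By \eqref{left} and Lemma~\ref{L:Cauchy}, $s-2\sum b_j$ decays rapidly at $-\infty$. Therefore
\begin{equation}\label{int p}
p\in\Sch\qtq{and}\int p\,dx=\int q\,dx+4\sum_jb_j .
\end{equation}

It remains to compute $a(\varkappa;p)$ for $\varkappa\geq\kappa$; note that $\kappa>\max_jb_j$. Put
\[
u=u(x;\varkappa,q),\qquad v=\int_x^\infty\psi u\,dy,\qquad\tilde u=u+f^Tv .
\]
Differentiation shows that $(\varkappa^2-B^2)v=\psi'u-\psi u'$. Consequently,
\begin{align*}
\tilde u''&=u''+f^T(p+B^2)v-(\psi^Tf'+s')u-su'\\
&=(q+\varkappa^2-2s')u+(p+\varkappa^2)f^Tv=(p+\varkappa^2)\tilde u .
\end{align*}
As $e^{\varkappa x}\tilde u\to1$ at $+\infty$, we have $\tilde u=u(x;\varkappa,p)$. As $x\to-\infty$, \eqref{left} gives
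\[
Df\to K_{\vec b}^{-1}\one\qtq{and}e^{\varkappa x}D^{-1}v\to a(\varkappa;q)(\varkappa-B)^{-1}\one .
\]
So Lemma~\ref{L:Cauchy} yields
\[
a(\varkappa;p)=a(\varkappa;q)\prod_j\frac{\varkappa+b_j}{\varkappa-b_j}\qquad\text{for all }\varkappa\geq\kappa .
\]
Together with \eqref{above}, \eqref{E formula}, and \eqref{int p}, this proves \eqref{E drop}.
\end{proof}

\section{Restoring the solitons}\label{S:restore}

This section supplies the uniformity in $\vec c$. We show that the determinant term in \eqref{dress} is close to a multisoliton whenever each $f_j$ has nearly constant logarithmic derivative. Nothing is assumed about the sizes of the $f_j$, which encode the positions of the solitons. All constants in this section depend only on $\vec\beta$.

\begin{prop}\label{P:restore}
Let $\vec b\in\R^N$, and let $f_1,\ldots,f_N$ be smooth functions without zeros. If
\[
\eta:=|\vec b-\vec\beta|+\sum_j\|b_j+f_j'/f_j\|_{L^2}
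\]
is sufficiently small, then there is $\vec c\in\R^N$ such that
\[
\Bigl\|-2\partial_x^2\ln\det\Bigl[I+\int_x^\infty ff^T\,dy\Bigr]-Q_{\vec\beta,\vec c}\Bigr\|_{H^{-1}}\lesssim\eta .
\]
\end{prop}

Fix a closed ball $\mathcal K$ of symmetric matrices, centered at $K_{\vec\beta}$ and so small that all its members are positive definite.

\begin{lemma}\label{L:cube}
The rational function
\[
\Sigma(\theta,K):=\one^T(I-\Theta+\Theta K)^{-1}\theta,\qtq{where}\Theta=\diag(\theta_j),
\]
has no pole on $[0,1]^N\times\mathcal K$. Consequently, $\Sigma$ and its first derivatives are bounded and Lipschitz on this compact convex set.
\end{lemma}

\begin{proof}
The $j$th row of $I-\Theta+\Theta K$ is a convex combination of the $j$th rows of $I$ and $K$. By multilinearity, its determinant is a convex combination of the principal minors of $K$, the empty minor being $1$. All of these are positive.
\end{proof}

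\begin{proof}[Proof of Proposition~\ref{P:restore}]
We take $\eta\leq1$ so small that the $b_j$ are distinct and $b_j\geq\frac12\beta_j$. Let $r_j=b_j+f_j'/f_j$. Then
\begin{equation}\label{ratio}
\frac{f_j(x+y)}{f_j(x)}=\exp\Bigl(-b_jy+\int_x^{x+y}r_j\Bigr)\qtq{and}\Bigl|\int_x^{x+y}r_j\Bigr|\leq\eta|y|^{1/2}.
\end{equation}
Thus $|f_j|$ tends to $\infty$ at $-\infty$ and decays exponentially at $+\infty$. Choose any $c_j$ with $|f_j(c_j)|=1$.

Set $F=\diag(f_j)$, and define
\[
\theta_j(x)=\frac{f_j(x)^2}{1+f_j(x)^2},\qquad K_{jk}(x)=\int_0^\infty\frac{f_j(x+y)f_k(x+y)}{f_j(x)f_k(x)}\,dy .
\]
The matrix $A=I+\int_x^\infty ff^T\,dy$ equals $I+FKF$, and $F^{-2}=\Theta^{-1}(I-\Theta)$. Hence
\begin{equation}\label{key}
-(\ln\det A)'=f^TA^{-1}f=\one^T(F^{-2}+K)^{-1}\one=\Sigma(\theta,K).
\end{equation}
The same computation applies with $e^{-b_j(x-c_j)}$ in place of $f_j$. By \eqref{Q}, it gives
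\begin{equation}\label{key Q}
Q_{\vec b,\vec c}=2\partial_x\Sigma\bigl(\theta^{\vec b},K_{\vec b}\bigr),\qtq{where}\theta^{\vec b}_j(x)=\sigma\bigl(b_j(x-c_j)\bigr)
\end{equation}
and $\sigma(z)=(1+e^{2z})^{-1}$. We now compare the arguments of $\Sigma$ in these two formulas.

By \eqref{ratio} and the choice of $c_j$, we have $\theta_j(c_j+y)=\sigma\bigl(b_jy-\int_{c_j}^{c_j+y}r_j\bigr)$. Since $|\sigma'(z)|\leq2e^{-2|z|}$, the mean value theorem gives
\[
\bigl|\theta_j(c_j+y)-\theta_j^{\vec b}(c_j+y)\bigr|\leq2\eta|y|^{1/2}e^{2|y|^{1/2}-2b_j|y|}.
\]
Therefore $\|\theta-\theta^{\vec b}\|_{L^2}\lesssim\eta$.

Next, \eqref{ratio} shows that
\[
K_{jk}(x)-\frac1{b_j+b_k}=\int_0^\infty e^{-(b_j+b_k)y}\bigl(e^{\omega(x,y)}-1\bigr)\,dy,\qquad\omega(x,y)=\int_x^{x+y}(r_j+r_k).
\]
Here $|\omega|\leq2\eta\sqrt y$ and $\|\omega(\cdot,y)\|_{L^2}\leq2\eta y$. From $|e^\omega-1|\leq|\omega|e^{|\omega|}$ and Minkowski's inequality, we obtain
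\[
\|K-K_{\vec b}\|_{L^\infty}+\|K-K_{\vec b}\|_{L^2}\lesssim\eta\sum_{j,k}\int_0^\infty(\sqrt y+y)\,e^{2\sqrt y-(b_j+b_k)y}\,dy\lesssim\eta .
\]

For small $\eta$, it follows that $K_{\vec b}$ and all the matrices $K(x)$ lie in $\mathcal K$. By \eqref{key}, \eqref{key Q}, and Lemma~\ref{L:cube},
\[
\bigl\|-2(\ln\det A)''-Q_{\vec b,\vec c}\bigr\|_{H^{-1}}\leq2\bigl\|\Sigma(\theta,K)-\Sigma(\theta^{\vec b},K_{\vec b})\bigr\|_{L^2}\lesssim\eta .
\]

Finally, we replace $\vec b$ by $\vec\beta$. The chain rule in \eqref{key Q} gives
\[
Q_{\vec b,\vec c}(x)=2\sum_j(\partial_{\theta_j}\Sigma)\bigl(\theta^{\vec b}(x),K_{\vec b}\bigr)\cdot b_j\sigma'\bigl(b_j(x-c_j)\bigr).
\]
Regard the two factors in each term as functions of $\vec b$ near $\vec\beta$. The first is bounded and Lipschitz with values in $L^\infty$, by Lemma~\ref{L:cube} and the boundedness of $z\sigma'(z)$. The second is bounded and Lipschitz with values in $L^2$, since $\sigma'\in\Sch$. None of these bounds involves $\vec c$. Thus $\|Q_{\vec b,\vec c}-Q_{\vec\beta,\vec c}\|_{L^2}\lesssim\eta$, which completes the proof.
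\end{proof}

\section{Orbital stability}\label{S:OS}

We first combine the two preceding sections to prove the coercivity estimate. Stability then follows because the right-hand side of that estimate is conserved.

\begin{proof}[Proof of Theorem~\ref{T:coercive}]
Let $p$ and $f$ be as in Proposition~\ref{P:remove}. Then
\[
E(q)-E_*(\vec b)=E(p)\geq0 .
\]
Denote the right-hand side of \eqref{coercive} by $\eta$, and suppose that it is small. By \eqref{E controls}, $\|p\|_{H^{-1}}\lesssim\eta$. So Lemma~\ref{L:r} applies to $p$ with each $b_j$ in place of $\kappa$.

By Proposition~\ref{P:Jost}, $f_j$ is a nonzero multiple of $u(x;b_j,p)$. Lemmas~\ref{L:E} and~\ref{L:r} now show that $f_j$ has no zeros and that
\[
\|b_j+f_j'/f_j\|_{L^2}=\|r(b_j;p)\|_{L^2}\lesssim\eta .
\]
From \eqref{dress} and Proposition~\ref{P:restore}, we conclude that $d(q)\lesssim\|p\|_{H^{-1}}+\eta\lesssim\eta$.
\end{proof}

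\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:KdV}(ii), $M=\|Q_{\vec\beta,\vec c}\|_{L^2}$ is independent of $\vec c$. Fix $\kappa=16(1+M)^2$, so that Lemma~\ref{L:r} applies to every $q\in\Sch$ with $d(q)\leq1$. Applying it to a multisoliton shows that $\kappa>\max_j\beta_j$. From now on, constants depend only on $\vec\beta$.

Suppose first that $q(0)\in\Sch$ and that $\|q(0)-Q\|_{H^{-1}}<\delta$ for some $Q=Q_{\vec\beta,\vec c}$, with $\delta$ small. Lemmas~\ref{L:E} and~\ref{L:r} give
\begin{equation}\label{data E}
L_{q(0)}>-\kappa^2\qtq{and}|E(q(0))-E_*(\vec\beta)|\lesssim\delta .
\end{equation}

To locate the eigenvalues, let $\phi\in H^1$. Since $|\int Q\phi^2|\leq M\|\phi\|_{L^2}\|\phi\|_{H^1}$, we have
\begin{equation}\label{form}
\langle\phi,(L_Q+\kappa^2)\phi\rangle\geq\tfrac12\|\phi\|_{H^1}^2 .
\end{equation}
Since $H^1$ is an algebra, we also have $|\int(q(0)-Q)\phi^2|\lesssim\delta\|\phi\|_{H^1}^2$. Hence, as quadratic forms,
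\[
(1-C\delta)(L_Q+\kappa^2)\leq L_{q(0)}+\kappa^2\leq(1+C\delta)(L_Q+\kappa^2).
\]
The negative eigenvalues of $L_Q$ are the numbers $-\beta_j^2$. By the min-max principle,
\begin{equation}\label{data b}
L_{q(0)}\text{ has distinct eigenvalues }-b_1^2,\ldots,-b_N^2\text{ with }|\vec b-\vec\beta|\lesssim\delta .
\end{equation}

The flow conserves $E$ and the negative spectrum, so \eqref{data E} and \eqref{data b} hold with $q(t)$ in place of $q(0)$. As $E_*$ is smooth near $\vec\beta$, it follows that $E(q(t))-E_*(\vec b)\lesssim\delta$. Theorem~\ref{T:coercive} then gives
\begin{equation}\label{half}
d(q(t))\lesssim\delta^{1/2}\qquad\text{for all }t\in\R .
\end{equation}

Any $q(0)\in H^{-1}$ with $d(q(0))<\delta$ is a limit of Schwartz data satisfying the same inequality. By Proposition~\ref{P:KdV}(iii) and the continuity of $d$, the bound \eqref{half} holds for this solution too. Choosing $\delta$ small in terms of $\eps$ proves the theorem.
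\end{proof}

\section{The linear rate}\label{S:linear}

The square root in \eqref{half} arose from bounding $E(q)-E_*(\vec b)$ to first order in $\delta$. This difference is nonnegative and vanishes on the multisolitons, so it vanishes there to second order. Analyticity makes this uniform in $\vec c$.

\begin{proof}[Proof of Theorem~\ref{T:linear}]
Keep $\kappa=16(1+M)^2$. Fix $Q=Q_{\vec\beta,\vec c}$ and a real $h\in\Sch$ with $\|h\|_{H^{-1}}=1$. We consider $Q+zh$ for complex $z$. All constants below are independent of $\vec c$ and $h$.

For $|z|\leq1$, the contraction in Lemma~\ref{L:r} works equally well in complex $L^2$. Its iterates, started from zero, are polynomials in $z$ and converge uniformly to the fixed point $w_z$. So $\int w_z^2\,dx$ is a bounded holomorphic extension of $E(Q+zh)$ to the unit disk.

Draw disjoint circles of a small fixed radius about the simple eigenvalues $-\beta_j^2$ of $L_Q$. For $\zeta$ on these circles, \eqref{form} and the spectral theorem give
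\[
\|(L_Q-\zeta)^{-1}\|_{H^{-1}\to H^1}\leq2\sup_{\lambda\in\operatorname{spec}(L_Q)}\frac{\lambda+\kappa^2}{|\lambda-\zeta|}\lesssim1 .
\]
Multiplication by $h$ maps $H^1$ to $H^{-1}$ with norm $O(1)$. By a Neumann series, there is $\rho\in(0,1)$, depending only on $\vec\beta$, such that the circles lie in the resolvent set of $L_Q+zh$ for $|z|<\rho$. The associated Riesz projections are holomorphic in $z$ and have rank one. Each circle therefore encloses a single eigenvalue $-b_j(z)^2$, where $b_j$ is holomorphic and $b_j(0)=\beta_j$; see \cite[Ch.~VII, \S1]{Kato}.

Since the circles are small, both $\vec b(z)$ and
\[
\Delta(z):=E(Q+zh)-E_*(\vec b(z))
\]
are bounded and holomorphic for $|z|<\rho$. We have $\Delta(0)=0$, and $\Delta(z)\geq0$ for real $z$ by Theorem~\ref{T:coercive}. Hence $\Delta'(0)=0$, and the Schwarz lemma gives
\[
|\Delta(z)|\lesssim|z|^2\qtq{and}|\vec b(z)-\vec\beta|\lesssim|z| .
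\]

Now let $z$ be real and small, and let $q(0)=Q+zh$. By conservation and Theorem~\ref{T:coercive},
\[
d(q(t))\lesssim|z|=\|q(0)-Q\|_{H^{-1}}\qquad\text{for all }t\in\R .
\]
Every Schwartz function near $Q$ has this form. Taking the infimum over $\vec c$ proves the theorem for Schwartz data, and Proposition~\ref{P:KdV}(iii) extends it to $H^{-1}$.
\end{proof}

\end{document}
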